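\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\title{Least volume of balls in Funk and Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that, among all $n$-dimensional convex bodies and all centers, a Funk ball of given radius $R\geq Cn^3\log n$ has least Holmes--Thompson volume exactly when the body is a simplex and the center is its barycenter. Here $C$ is an absolute constant. This proves the non-symmetric conjecture of Faifman, Vernicos and Walsh for all large radii. For the same volume, the simplex is also the unique minimizer for Hilbert balls of large or small radius. Together with the recently announced solution of Mahler's conjecture, the result leaves only a compact interval of radii undecided in each dimension.
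\end{abstract}

\maketitle

\section{Introduction}

The interior of a convex body $K\subset\dR^n$, $n\geq2$, carries two classical distances for which segments are geodesics. The \emph{Funk distance} from $x$ to $y$ is $\log(|xp|/|yp|)$, where $p$ is the point at which the ray from $x$ through $y$ leaves $K$. The \emph{Hilbert distance} is the mean of the Funk distances in the two directions. We write $B(o,r)$ for the Hilbert balls and
\begin{displaymath}
B^F(o,R)=o+(1-e^{-R})(K-o)
\end{displaymath}
for the forward Funk balls. The Hilbert geometry of an ellipsoid is hyperbolic space and that of a simplex is a normed space. These two are expected to be the extreme cases for the volume of balls.

A sharp comparison requires a definite choice of volume. We use the Holmes--Thompson volume of the Funk metric,
\begin{equation}\label{eq_volume}
\vol(A):=\frac1{\omega_n}\int_A\bigl|(K-x)^\circ\bigr|\,dx,
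\end{equation}
where $|\cdot|$ is Lebesgue measure and $\omega_n$ is the volume of the Euclidean unit ball. It is a projective invariant (D.~Faifman \cite{faifman}) and equals the hyperbolic volume when $K$ is an ellipsoid. It agrees with Busemann's volume of the Hilbert metric up to factors depending on $n$, so it defines the same volume entropy.

On the side of large volume, G.~Berck, A.~Bernig \& C.~Vernicos \cite{bbv} determined the growth of Hilbert balls for bodies of class $C^{1,1}$ and bounded the entropy of all plane bodies by $1$. The bound $n-1$ in every dimension is due to N.~Tholozan \cite{tholozan}; see \cite{vw} for another proof.

We are concerned with the side of small volume. C.~Vernicos \cite{vernicos} proved that $\vol B(o,r)\geq c_nr^n$ for some $c_n>0$. C.~Vernicos \& C.~Walsh \cite{vw} showed that the limit of $r^{-n}$ times the volume is least for the simplex, by expressing it through the number of flags. The Funk version of their formula is the following.

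\begin{theorem*}{\bf (D.~Faifman, C.~Vernicos \& C.~Walsh \cite{fvw})}\\
If $K$ is a polytope, then $\omega_n(n!)^2R^{-n}\vol B^F(o,R)$ tends to the number of flags of $K$ as $R\to\infty$.
\end{theorem*}

The same authors proposed that the simplex is extremal at each fixed radius \cite[Conjecture 1.1]{fvw}.

\begin{conjecture}
For every $R>0$, the volume of $B^F(o,R)$ is least when $K$ is a simplex and $o$ is its barycenter.
\end{conjecture}

In the limit $R\to0$ this is Mahler's conjecture, a proof of which was announced by OpenAI \cite{oai_general}. There is also a version for centrally symmetric bodies. It is proved in \cite{fvw} for unconditional bodies, and its two limiting cases are treated by OpenAI \cite{oai_symmetric} and M.~Winter \cite{winter}. To our knowledge, the conjecture above was not known for any $R\in(0,\infty)$.

\begin{theorem*}[\bf First Main Theorem]
There is an absolute constant $C$ with the following property. Let $K$ be an $n$-dimensional convex body, $o\in\inte K$ and $R\geq Cn^3\log n$. Then $\vol B^F(o,R)$ is at least the volume of the Funk ball of radius $R$ about the barycenter of a simplex. Equality holds only if $K$ is a simplex and $o$ is its barycenter.
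\end{theorem*}

\begin{theorem*}[\bf Second Main Theorem]
There are an absolute constant $C$ and numbers $r_n>0$ with the following property. If $r\geq Cn^3\log n$ or $0<r\leq r_n$, then every $n$-dimensional convex body $K$ and every $o\in\inte K$ satisfy
\begin{equation}\label{eq_hilbert}
\vol B(o,r)\geq\frac{n+1}{n!\,\omega_n}(2r)^n,
\end{equation}
with equality if and only if $K$ is a simplex.
\end{theorem*}

We do not settle the conjecture for all radii. In the last section we deduce it for small $R$ from \cite{oai_general}, so that a compact interval of radii remains open in each dimension. The main theorems do not depend on \cite{oai_general}. They are specific to the volume \eqref{eq_volume}.

Asymptotic formulas do not give results of this kind, because they are not uniform in $K$. If a vertex of a simplex is cut off at depth $e^{-2R}$, the number of flags jumps, while the volume of the ball of radius $R$ hardly changes.

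Our proof uses a second projectively invariant measure, which lies below \eqref{eq_volume}. The gap between the two densities at a point is bounded below linearly by the distance from $K$, as seen from that point, to the simplices. We show that this distance grows exponentially as the point moves in a suitable direction. For a body at a very small distance $\eps$ from a simplex, this yields a gain of order $\eps e^{3R/4}$. On the other hand, we show that the smaller measure loses at most $\eps e^{R/2}$ with respect to the simplex, up to powers of $R$. That estimate rests on an exact lower bound for sections of order intervals, which we obtain by adapting the complex-analytic method of \cite{oai_symmetric}.

\subsection*{Plan of the paper}
Section \ref{sec_prelim} introduces the two measures and the distance to the simplices, and contains the estimates responsible for the gain. Sections of order intervals are treated in section \ref{sec_diamonds}. Large radii are dealt with in section \ref{sec_large}, and the other radii in section \ref{sec_small}.

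\section{Preliminaries on convex cones and simplices}\label{sec_prelim}

Throughout, $N:=n+1\geq3$. The letter $C$ denotes positive absolute constants, which may change from line to line.

\subsection{Cones and densities}
We place $K$ in an affine hyperplane $\{\theta=1\}$ of an $N$-dimensional vector space $V$. Let $\cC$ be the cone over $K$ and $\cC^*$ the dual cone. Points of $\inte K$ are identified with rays of $\inte\cC$. We write $x\leq y$ if $y-x\in\cC$, and $[x,y]$ for the order intervals. For $x\in\inte\cC$ and $y\in V$, set
\begin{gather*}
Q_x:=\{b\in\cC^*:b(x)=1\},\\
m(y/x):=\min_{b\in Q_x}b(y),\qquad M(y/x):=\max_{b\in Q_x}b(y).
\end{gather*}
On $\inte\cC$, the function $\rho(x,y):=\log\bigl(M(y/x)/m(y/x)\bigr)$ is twice the Hilbert distance. Its balls will be denoted by $H(x,R):=B(x,R/2)$. For $o\in\inte K$ we have $\theta\in Q_o$, hence
\begin{equation}\label{eq_funk_ball}
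B^F(o,R)=\{x:m(x/o)\geq e^{-R}\theta(x)\}\supset H(o,R).
\end{equation}

Let $W\subset V$ be a subspace of dimension $k$. The Lebesgue measures on $W$ and $W^*$ are always taken dual to each other. The norm
\begin{displaymath}
\|\xi\|_{x,W}:=\max\{\xi(v):v\in W\cap[-x,x]\}
\end{displaymath}
on $W^*$ has as unit ball the restriction $Z_x^W$ of $\conv(Q_x\cup-Q_x)$ to $W$. We define
\begin{displaymath}
\chi(x):=\int_{\cC^*}e^{-\xi(x)}d\xi,\qquad
\sigma_W(x):=\frac1{2^k}\int_{W^*}e^{-\|\xi\|_{x,W}}d\xi=\frac{k!}{2^k}|Z_x^W|,
\end{displaymath}
with $\sigma_{\{0\}}:=1$. The index $W$ is omitted when $W=V$.

Both $\chi$ and $\sigma$ are homogeneous of degree $-N$, so they define measures $\mu$ and $\nu$ on the set of rays. In any linear coordinates $t_1,\dots,t_N$, these are $\chi\,dt_1\cdots dt_n$ and $\sigma\,dt_1\cdots dt_n$ on the chart $\{t_N=1\}$. On this chart $\chi(x)=n!\,|Q_x|$, where $Q_x$ is measured through its restriction to $\{t_N=0\}$. For $t_N=\theta$ that restriction is $-(K-x)^\circ$. Therefore
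\begin{displaymath}
\mu=n!\,\omega_n\vol.
\end{displaymath}

\begin{lemma}\label{lem_densities}
Let $x\in\inte\cC$.
\begin{enumerate}
\item If $W=\{t_l=0\text{ for all }l\notin J\}$ and $t_l\in\cC^*$ for all $l\notin J$, then $\sigma(x)\geq\sigma_W(x)\prod_{l\notin J}t_l(x)^{-1}$.
\item If $W=\{t_N=0\}$ and $t_N(x)=1$, then $\sigma_W(x)\leq n!\,|\conv(Q_x\cup\{t_N\})|$.
\end{enumerate}
\end{lemma}

\proof
(1) Each $\xi\in W^*$ has an extension $\xi_0\in V^*$ of the same norm, and
\begin{displaymath}
\Bigl\|\xi_0+\sum_{l\notin J}c_lt_l\Bigr\|_x\leq\|\xi\|_{x,W}+\sum_{l\notin J}|c_l|\,t_l(x).
\end{displaymath}
Integrate first in the $c_l$ and then in $\xi$.

(2) The restriction $A$ of $\conv(Q_x\cup\{t_N\})$ to $W$ contains $0$, and $Z_x^W\subset\conv(A\cup-A)$. By C.A.~Rogers \& G.C.~Shephard \cite{rs}, $|\conv(A\cup-A)|\leq2^n|A|$ for every $n$-dimensional convex body $A$ containing $0$.
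\endproof

\subsection{The distance to the simplices}

\begin{definition}
For $x\in\inte\cC$, let $D(x)$ be the least $\eps\geq0$ for which $Q_x$ contains a basis $t_1,\dots,t_N$ of $V^*$ such that every $b\in Q_x$ has all its coefficients $\geq-\eps$ in this basis. A basis realizing $D(x)$ is called a system of \emph{adapted coordinates} at $x$.
\end{definition}

A simplex of maximal volume in $Q_x$ shows that $D\leq1$. The minimum exists by compactness, since the competing simplices have volume at least $(1+N\eps)^{-n}|Q_x|$. Moreover, $D(x)=0$ if and only if $K$ is a simplex. In terms of the dual basis $v_1,\dots,v_N$, the conditions read
\begin{equation}\label{eq_adapted}
x=\sum v_i,\qquad \cC\subset\{t_1,\dots,t_N\geq0\},\qquad v_i+\eps x\in\cC.
\end{equation}
They imply, for every $y$ with coordinates $t_i\in[0,1]$,
\begin{equation}\label{eq_min_max}
\min t_i-N\eps\leq m(y/x)\leq\min t_i,\qquad M(y/x)\leq\max t_i+N\eps.
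\end{equation}
If $y\in\inte\cC$, then $t_i(y)x\leq M(y/x)x\leq e^{\rho(x,y)}y$. So the vectors $t_i(y)v_i$ satisfy \eqref{eq_adapted} at $y$, with $e^{\rho(x,y)}\eps$ in place of $\eps$. In particular,
\begin{equation}\label{eq_lipschitz}
D(y)\leq e^{\rho(x,y)}D(x).
\end{equation}

As long as $D$ is small, it does grow exponentially in some direction.

\begin{proposition}\label{prop_expansion}
There is a number $\eps_0=N^{-C}$ such that for all $x\in\inte\cC$ and $\ell\geq0$, some $x'\in H(x,\ell)$ satisfies
\begin{displaymath}
D(x')\geq\min\bigl\{\eps_0,\,2^{-15}e^{3\ell/4}D(x)\bigr\}.
\end{displaymath}
\end{proposition}

\proof
By iteration, it is enough to show that if $0<\eps:=D(x)\leq\eps_0$, then $D\geq2^{15}\eps$ at some point of $H(x,20\log2)$. Take adapted coordinates at $x$, put $\tau:=2^{-19}$, and consider the points
\begin{displaymath}
x_j:=v_j+\tau\sum_{l\neq j}v_l,\qquad y_i:=\tau v_i+\sum_{l\neq i}v_l.
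\end{displaymath}
They lie near the vertices and near the facets, respectively. By \eqref{eq_min_max}, they belong to $H(x,\log(2/\tau))$. Let $\eps'$ be the largest value of $D$ at these $2N$ points. By \eqref{eq_lipschitz}, $\eps'\leq\eps'':=2\eps/\tau$. We must prove that $\eps\leq16\tau\eps'$. In this proof, $\approx$ denotes equality up to $N^C\eps$, an error which is as small as we need if $\eps_0$ is chosen suitably.

Let $z$ be one of the $2N$ points. Let $A$ and $B=A^{-1}$ be the transition matrices between the basis $(t_k/t_k(z))_k$ and adapted coordinates at $z$. Their rows have sum $1$ and their entries lie in $[-\eps'',2]$. Given $i$, there is a $k$ with $A_{ik}B_{ki}\geq1/N$, and then $A_{ik}\geq1/(2N)$. For $j\neq i$,
\begin{displaymath}
0=\sum_lA_{il}B_{lj}\geq A_{ik}B_{kj}-2N\eps'',
\end{displaymath}
so that $B_{kj}\approx0$. Thus, after reordering, $B\approx I$ and $A\approx I$.

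Let $\beta_i\in\cC^*$ be $\tau$ times the $i$-th adapted coordinate at $y_i$. Then $\beta_i\approx t_i$ and $\beta_i(y_i)=\tau$. Fix $j$, let $u_1,\dots,u_N$ be the basis dual to the adapted coordinates at $x_j$, and set
\begin{displaymath}
w_j:=u_j+\eps'x_j\in\cC,\qquad\text{so that }w_j\approx v_j.
\end{displaymath}
We claim that $\beta_i(w_j)\leq6\tau\eps'$ for $i\neq j$.

Adding $\eps'y_i$ to the $j$-th vector of the dual basis at $y_i$ gives a point $p\in\cC$ with $p\approx v_j$ and $\beta_i(p)=\tau\eps'$. Write $p=\sum a_ku_k$. Then all $a_k\geq0$, while $a_j\geq\frac12$ and $\sum_{k\neq j}a_k\leq\frac12$. Since $u_k+\eps'x_j\in\cC$ and $\beta_i(x_j)\leq2\tau$, we have $\beta_i(u_k)\geq-2\tau\eps'$. Hence $a_j\beta_i(u_j)\leq2\tau\eps'$, so $\beta_i(u_j)\leq4\tau\eps'$, and the claim follows.

Rescale the $\beta_i$ and the $w_j$ so that $\beta_i(x)=1$ and $\beta_j(w_j)=1$. Then $0\leq\beta_i(w_j)\leq\gamma:=8\tau\eps'$ for $i\neq j$. Let $b=\sum c_i\beta_i\in Q_x$, and let $P$ be the sum of the positive $c_i$. From $b(w_j)\geq0$ we get $c_j\geq-\gamma P$. As $\sum c_i=1$, this gives $P\leq1+N\gamma P$, so $P\leq2$. Therefore $D(x)\leq2\gamma=16\tau\eps'$.
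\endproof

\subsection{The gap between the two densities}

The inequality $\sigma\leq\chi$ goes back to \cite{rs}, and linear stability estimates for inequalities of this type are due to K.~B\"or\"oczky \cite{boroczky}. We give a direct proof with the dependence on $N$ that we need. Its first step is the known stability of the Minkowski measure of asymmetry; see \cite{boroczky} and R.~Schneider \cite{schneider}.

\begin{proposition}\label{prop_gap}
For every $x\in\inte\cC$,
\begin{displaymath}
\sigma(x)\leq\bigl(1-(8N)^{-N}D(x)\bigr)\chi(x).
\end{displaymath}
\end{proposition}

\proof
Let $Q:=Q_x$ and let $v:=V(Q,\dots,Q,-Q)/|Q|$ be the normalized mixed volume. It equals $n$ for a simplex. We first show that
\begin{equation}\label{eq_asymmetry}
D(x)\leq4(n-v).
\end{equation}
Let $s$ be the least number such that $-Q\subset sQ$ for some choice of origin in the affine hull of $Q$. This origin is interior to $Q$, and $v\leq s$. By minimality, $0$ is in the convex hull of the contact normals. So there are linear forms $u_0,\dots,u_k$ with $k\leq n$, points $y_i\in Q$, and weights $\lambda_i>0$ of sum $1$, such that
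\begin{displaymath}
u_i\leq1\text{ on }Q,\qquad u_i(y_i)=-s,\qquad\sum\lambda_iu_i=0.
\end{displaymath}
Evaluating the last relation at $y_i$ gives $\lambda_i\leq1/(s+1)$. Hence $\gamma:=n-s\geq0$. Since $D\leq1$, we may assume that $\gamma\leq\frac14$, and then $k=n$.

The affine functions $\beta_i:=\lambda_i(1-u_i)$ are non-negative on $Q$ and have sum $1$. Moreover, $\beta_i(y_i)=\lambda_i(1+s)\geq1-\gamma$. So the matrix $(\beta_i(y_j))$ is within $2\gamma$ of the identity as an operator on $\ell_1$. It follows that the $y_j$ are affinely independent, and that the barycentric coordinates of any $y\in Q$ with respect to them differ from the $\beta_j(y)$ by at most $2\gamma/(1-2\gamma)\leq4\gamma$. This proves \eqref{eq_asymmetry}.

Now let $\zeta_1,\zeta_2$ be independent random vectors of $\cC^*$ with density $e^{-\zeta(x)}/\chi(x)$, and let $g$ be the density of $\zeta_1-\zeta_2$. Each $\xi\in V^*$ can be written $\xi_1-\xi_2$ with $\xi_i\in\cC^*$ and $(\xi_1+\xi_2)(x)=\|\xi\|_x$. Restricting the convolution integral to $\zeta_1\in\xi_1+\cC^*$, we obtain
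\begin{equation}\label{eq_convolution}
g(\xi)\geq2^{-N}e^{-\|\xi\|_x}/\chi(x),
\end{equation}
with equality if $Q$ is a simplex. The two sides are even, and their integrals are $1$ and $\sigma(x)/\chi(x)$.

Integrate \eqref{eq_convolution} over the hyperplane $\{\xi(x)=\tau\}$, where $\tau\geq0$. The result on the left does not depend on $Q$, because $\zeta_i(x)$ follows the Gamma law with parameter $N$. In this hyperplane, $\{\|\xi\|_x\leq\tau+2u\}=(\tau+u)Q-uQ$. So the result on the right is
\begin{displaymath}
\frac{e^{-\tau}}{2^nn!\,|Q|}\int_0^\infty e^{-2u}\bigl|(\tau+u)Q-uQ\bigr|\,du.
\end{displaymath}
The result on the left is the same expression for a simplex. Expanding in mixed volumes, we see that the difference is $e^{-\tau}P(\tau)$, where $P$ is a polynomial of degree at most $n-1$, non-negative on $[0,\infty)$, whose coefficient of $\tau^{n-1}$ is $2^{-n-2}(n-v)/(n-1)!$.

By the classical inequality of Korkine and Zolotarev, a monic polynomial of degree $d$ has norm at least $4^{-d}$ in $L^1[0,1]$. Hence
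\begin{displaymath}
1-\frac{\sigma(x)}{\chi(x)}=2\int_0^\infty e^{-\tau}P(\tau)\,d\tau\geq\frac2e\cdot\frac{n-v}{8^n(n-1)!},
\end{displaymath}
and \eqref{eq_asymmetry} completes the proof.
\endproof

\subsection{Balls in the simplex}

From here to the end of section \ref{sec_large}, we assume that $R\geq4N^3$ and put $\eta:=e^{-R}$. The rays of the orthant $\dR_+^N$ are parameterized by $\Sigma:=\{t\in\dR_+^N:\max t_i=1\}$. This set is the union of the $N$ cubes $\Sigma_i:=\Sigma\cap\{t_i=1\}$. For the orthant, both $\mu$ and $\nu$ equal the measure $\mu_0$ given on $\Sigma_i$ by $\prod_{j\neq i}dt_j/t_j$. In particular, the balls $H(x,R)$ of the simplex have measure $NR^n$, in agreement with \eqref{eq_hilbert}.

By a \emph{gauge} we mean a function $f$ on the orthant which is homogeneous of degree one, non-decreasing in each variable, $2$-Lipschitz for the maximum norm, and at least $\sqrt\eta$ on $\Sigma$. Note that $f\leq2$ on $\Sigma$. We set
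\begin{displaymath}
U_0(f):=\{t\in\Sigma:\min t_i\geq\eta f(t)\}.
\end{displaymath}

\begin{lemma}\label{lem_layer}
If $f$ is a gauge and $0\leq\gamma\leq1$, then
\begin{displaymath}
\mu_0\{\eta f\leq\min t_i\leq(1+\gamma)\eta f\}\leq\gamma N^2(2R)^n.
\end{displaymath}
\end{lemma}

\proof
Fix a cube $\Sigma_i$ and the index $j$ of the smallest coordinate. Each of the other $n-1$ free coordinates lies in $[\eta^2,1]$. For $t_j\leq4\eta$, the derivative of $\log(t_j/f)$ with respect to $\log t_j$ is at least $1-8\sqrt\eta\geq\frac12$. So, once the other coordinates are fixed, $\log t_j$ is confined to an interval of length $2\gamma$.
\endproof

Let $\theta=\sum\theta_it_i$ with $\theta_i>0$ and $\sum\theta_i=1$. By \eqref{eq_funk_ball}, $U_0(\theta)$ is the Funk ball of radius $R$ in a simplex, about the point with barycentric coordinates $\theta_i$. Let $\Phi(\theta):=\mu_0(U_0(\theta))$ and $\bar\theta:=\frac1N\sum t_i$.

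\begin{lemma}\label{lem_center}
We have $\Phi(\theta)>\Phi(\bar\theta)$ for $\theta\neq\bar\theta$. If $\theta_i\leq\frac1{2N}$ for some $i$, then $\Phi(\theta)\geq\Phi(\bar\theta)+2^{-n}/(18N^2)$.
\end{lemma}

\proof
Put $\eta':=\eta/(1-\eta)$. The linear map $y\mapsto y+\eta'\theta(y)(1,\dots,1)$ has determinant $1+\eta'$ and takes the orthant onto the cone over $U_0(\theta)$. Hence
\begin{displaymath}
\Phi(\theta)=\int_\Sigma G_y(\theta(y))\,dy,\qquad G_y(a):=(1+\eta')\prod_{j=1}^N(y_j+\eta'a)^{-1}.
\end{displaymath}
Thus $\Phi$ is strictly convex and symmetric, and $\bar\theta$ is its minimum point.

Suppose that $\theta_i\leq\frac1{2N}$. The set of $y\in\Sigma_i$ with $y_j\leq\eta'$ for all $j\neq i$ has measure $(\eta')^n$. On this set, $G_y''\geq(2\eta')^{-n}$ on $(0,1]$, and $|\theta(y)-\bar\theta(y)|\geq\frac1{2N}-2\eta'\geq\frac1{3N}$. Taylor's formula at $\bar\theta$ gives the second statement.
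\endproof

\section{Sections of order intervals}\label{sec_diamonds}

\begin{theorem}\label{thm_diamond}
Let $z\in\inte\cC$, let $W\subset V$ be a subspace of dimension $k\geq1$, and let $\ell>0$. Put $\alpha:=\ell/(e^\ell-1)$ and
\begin{displaymath}
E(z,W,\ell):=(z+W)\cap[\alpha z,\alpha e^\ell z].
\end{displaymath}
Then
\begin{displaymath}
\int_{E(z,W,\ell)}\sigma_W(x)\,dx\geq\ell^k.
\end{displaymath}
\end{theorem}

The method of this section is that of OpenAI's proof of the symmetric Mahler inequality \cite{oai_symmetric}. That proof uses a plane domain whose harmonic measure projects to the uniform law on an interval. We need the law $dt/(\ell t)$ instead. Both domains are instances of a construction of R.~Gross \cite{gross}. We give the whole argument.

\begin{lemma}\label{lem_lens}
There is a conformal map $F$ of the unit disc, continuous up to the boundary and with $F(0)=1$, onto a domain
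\begin{displaymath}
\cL=\{t+iy:\alpha<t<\alpha e^\ell,\ |y|<\lambda(t)\},
\end{displaymath}
where $\lambda$ is positive and real analytic. If $\zeta$ is uniform on the circle, then $F(\zeta)=t\pm i\lambda(t)$, where $t$ has density $1/(\ell t)$ and the sign is fair and independent of $t$.
\end{lemma}

\proof
The function $\varphi(u):=\alpha\exp\bigl(\ell(1-|u|/\pi)\bigr)$, $|u|\leq\pi$, is Lipschitz on the circle and has mean $1$. So there is a holomorphic $F$, continuous on the closed disc, with $F(0)=1$ and $\operatorname{Re}F(e^{iu})=\varphi(u)$. The conjugate function is odd, and for $0<u<\pi$ it equals
\begin{displaymath}
\operatorname{Im}F(e^{iu})=\frac{\sin u}\pi\int_0^\pi\frac{\varphi(u')-\varphi(u)}{\cos u'-\cos u}\,du'.
\end{displaymath}
This is positive because $\varphi$ is strictly decreasing on $[0,\pi]$. Hence $F$ is injective on the circle. By the argument principle, it maps the disc conformally onto the interior of the image curve. Since $\varphi$ is analytic on $(0,\pi)$ with $\varphi'\neq0$, the reflection principle shows that $\lambda$ is analytic. The last statement is read off from $\varphi$.
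\endproof

The next lemma is a standard estimate on Lelong numbers; see J.-P.~Demailly \cite{demailly} and \cite{oai_symmetric}.

\begin{lemma}\label{lem_lelong}
Let $\Omega\subset\dC^k$ be bounded and open, and let $G:\Omega\to\dC^m$ be holomorphic. Suppose that $G^{-1}(0)=\{0\}$, that $G(w)=O(|w|^p)$, and that $\{|G|\leq s\}$ is compact for every $s<1$. Then
\begin{displaymath}
\sum_{|I|=k}\int_{\{|G|<1\}}|\det G_I'|^2\geq\frac{(\pi p)^k}{k!},\qquad G_I:=(G_i)_{i\in I}.
\end{displaymath}
\end{lemma}

\proof
Normalize $d^c$ so that $dd^c|w|^2$ is the standard symplectic form. Let $s<1$ be a regular value of $|G|$, and put $u:=\log|G|^2$. By Stokes' theorem,
\begin{displaymath}
\int_{\{|G|<s\}}(dd^c|G|^2)^k=s^{2k}\int_{\{|G|=s\}}d^cu\wedge(dd^cu)^{k-1}.
\end{displaymath}
Let $0<q<p$ and $0<\gamma\leq1$. Let $\tilde u$ be a regularized maximum of $u$ and $q\log(|w|^2+\gamma)-A$, with $A$ large. It is smooth and plurisubharmonic. It equals $u$ near $\{|G|=s\}$, and it equals the second function on a neighborhood of $0$ which does not depend on $\gamma$. So the last integral equals $\int_{\{|G|<s\}}(dd^c\tilde u)^k$, and letting $\gamma\to0$ shows that it is at least $(\pi q)^k$. Now let $q\to p$ and $s\to1$, and apply the Cauchy--Binet formula.
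\endproof

\proof[Proof of theorem \ref{thm_diamond}]
Choose $b_1,\dots,b_m\in Q_z$ whose restrictions span $W^*$. Put $a_j:=s_jb_j|_W$, with numbers $s_j$ close to $1$, and extend these forms to $W\otimes\dC$. Call $I$ a basis if $(a_i)_{i\in I}$ is a basis of $W^*$. For a basis $I$ and $\zeta=(\zeta_i)_{i\in I}$ in the closed polydisc, define $w_I(\zeta)$ by
\begin{displaymath}
1+a_i(w_I(\zeta))=F(\zeta_i),\qquad i\in I.
\end{displaymath}
Let $P_I$ be the probability, for $\zeta$ uniform on the torus, that $1+a_j(w_I(\zeta))\in\overline\cL$ for all $j$.

We first show that $\sum_IP_I\geq1$. On $\Omega:=\{w:1+a_j(w)\in\cL\text{ for all }j\}$, lemma \ref{lem_lelong} applies to $G_j:=\bigl(F^{-1}(1+a_j(w))\bigr)^p$, for every integer $p\geq1$. Only bases contribute to the sum. In the term of $I$, substitute $w=w_I(\zeta)$ and write $\zeta_j=r_j^{1/p}e^{iu_j}$ for $j\in I$. This term is then at most
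\begin{displaymath}
p^k\int_{\sum r_j^2<1}\int_{[0,2\pi]^I}\mathbf 1_\Omega\bigl(w_I(\zeta)\bigr)\prod_{j\in I}r_j\,du_j\,dr_j.
\end{displaymath}
By Fatou's lemma, the upper limit of the double integral as $p\to\infty$ is at most $\pi^kP_I/k!$. This gives the claim.

Next we compute the $P_I$. Write $w=X+iY$ and $t_j:=1+a_j(X)$. Let $E'$ be the set of $X\in W$ for which all $t_j$ lie in $[\alpha,\alpha e^\ell]$. For such $X$, consider the polytope
\begin{displaymath}
\Pi_X:=\{Y\in W:|a_j(Y)|\leq\lambda(t_j)\text{ for all }j\},
\end{displaymath}
where $\lambda$ is extended by zero at the endpoints. A basis $I$ together with signs $(\kappa_i)_{i\in I}$ is called feasible at $X$ if the solution $Y$ of $a_i(Y)=\kappa_i\lambda(t_i)$, $i\in I$, lies in $\Pi_X$. By lemma \ref{lem_lens},
\begin{equation}\label{eq_feasible}
1\leq\sum_IP_I=\frac1{(2\ell)^k}\int_{E'}\ \sum_{(I,\kappa)\text{ feasible}}\frac{|\det(a_i)_{i\in I}|}{\prod_{i\in I}t_i}\,dX.
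\end{equation}

Since $\lambda$ is analytic and $\lambda(1)>0$, every real line through $1$ meets $\partial\cL$ in a countable set. By Fubini's theorem, for almost every choice of the $s_j$, each of the events $1+a_j(w_I(\zeta))\in\partial\cL$ with $j\notin I$ has probability zero. We make such a choice. Then, for almost every $X$, distinct feasible pairs define distinct simple vertices of $\Pi_X$, whose normal cones are generated by the $\kappa_ia_i$. So the simplices with vertices $0$ and $\kappa_ia_i/t_i$, $i\in I$, have disjoint interiors. Now \eqref{eq_feasible} yields
\begin{displaymath}
(2\ell)^k\leq k!\int_{E'}\bigl|\conv\{\pm a_j/t_j:j\leq m\}\bigr|\,dX.
\end{displaymath}

By Fatou's lemma, this remains true when all $s_j=1$. In that case $t_j=b_j(z+X)$, so the convex hull lies in $Z_{z+X}^W$ whenever $z+X\in E(z,W,\ell)$. Finally, let the $b_j$ run through a dense sequence of $Q_z$. The compact sets $z+E'$ decrease to $E(z,W,\ell)$ and the integrands stay uniformly bounded, which proves the theorem.
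\endproof

The ray through $x$ meets $[z,e^\ell z]$ in an interval of logarithmic length $(\ell-\rho(z,x))_+$. Since $\sigma\,dx$ is invariant under dilations, the case $W=V$ reads
\begin{equation}\label{eq_integrated}
\int_0^\ell\nu(H(z,s))\,ds=\int_{[z,e^\ell z]}\sigma\,dx\geq\ell^N.
\end{equation}
In particular, $\mu(H(z,1))\geq\nu(H(z,1))\geq1$.

\section{Volume bounds for large radii}\label{sec_large}

In this section $R\geq C_0N^3\log N$, where the absolute constant $C_0$ is chosen after all the others. Taking $C_0$ large makes $N^3(\log R)/R$ as small as we wish, uniformly in $N$ and $R$.

\subsection{Bodies far from a simplex}

As in \cite{vernicos}, we place disjoint sets near different extremal points. Theorem \ref{thm_diamond} gives each of them the sharp leading term $R^n$.

\begin{proposition}\label{prop_far}
If $D(x)\geq\eps_0$, then $\mu(H(x,R))\geq(N+1)(R-C\log R)^n$.
\end{proposition}

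\proof
The statement is projectively invariant, so we may take for $\theta$ the center of the John ellipsoid of $Q_x$. We use $x$ as the origin of $\{\theta=1\}$. Then $K$ is the polar body of $\theta-Q_x$, and $\frac1nB\subset K\subset B$ for the unit ball $B$ of some Euclidean structure.

Put $\delta:=\eps_0/(3n)$. If $S$ is the convex hull of at most $N$ points of $K$, then $K\not\subset S+\delta B$. Otherwise we would have $(1-n\delta)K\subset S\subset K$. By polarity, $Q_x$ would lie between a simplex and its image under a dilation of ratio $(1-n\delta)^{-1}$ about an interior point. This would give $D(x)\leq2n\delta<\eps_0$.

We now choose $N+1$ points of $K$ one after another. At each step there is a unit vector $u$ such that the maximum of $\langle u,\cdot\rangle$ on $K$ exceeds its values at the previous points by at least $\delta$. Let $p$ be a point of $K$ farthest from $-2u/\delta$. It maximizes $\langle u,y\rangle+\delta|y|^2/4$, so its distance to the previous points is at least $3\delta/4$.

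Moreover, $K$ lies in a ball of radius at most $3/\delta$ which has $p$ on its boundary. Let $b(y)$ be the distance from $y\in K$ to the tangent hyperplane of this ball at $p$. Then $|y-p|^2\leq6b(y)/\delta$ on $K$. With $h:=\delta^3/60$, the $N+1$ caps $K\cap\{b<h\}$ are therefore disjoint. It suffices to find measure $(R-C\log R)^n$ in the intersection of each cap with $H(x,R)$.

We regard $b$ as an element of $\cC^*$ and put $\psi:=\theta-b/h$, so that the cap is $\{\psi>0\}$. Let $z$ be the multiple of
\begin{displaymath}
(1-hR^{-2})\,p+hR^{-2}\,x
\end{displaymath}
for which $\psi(z)=1$. Then $b(z)/h\leq2R^{-2}$ and $\rho(x,z)\leq\log(NR^2/h)\leq C\log R$. Put $\ell:=R-\rho(x,z)$ and $W:=\ker\psi$. The set $E:=E(z,W,\ell)$ lies in the cap and in $H(z,\ell)\subset H(x,R)$.

Let $y\in E$. Since $\alpha e^\ell\leq\ell+1\leq2R$, we have $\beta:=b(y)/h\leq4/R$. The forms $\hat\theta:=\theta/\theta(y)$ and $\hat b:=b/b(y)$ lie in $Q_y$, and $\psi=(1+\beta)\hat\theta-\beta\hat b$. Hence
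\begin{displaymath}
\conv(Q_y\cup\{\psi\})\subset\hat b+(1+\beta)(Q_y-\hat b).
\end{displaymath}
Lemma \ref{lem_densities}(2) gives $\sigma_W\leq(1+4/R)^n\chi$ on $E$. By theorem \ref{thm_diamond}, $\mu(E)\geq\ell^n(1+4/R)^{-n}\geq(\ell-4)^n$.
\endproof

\subsection{Bodies close to a simplex}

We use adapted coordinates at $o$, so that $o=(1,\dots,1)$, and we put $\eps:=D(o)$. For $x=(t_1,\dots,t_N)\in\Sigma$, let
\begin{displaymath}
s(x):=m(x/o),\qquad s_0(x):=\min t_i.
\end{displaymath}
By \eqref{eq_min_max}, $s_0-N\eps\leq s\leq s_0$. For a gauge $f$, the set
\begin{displaymath}
U(f):=\{x\in\Sigma:s(x)\geq\eta f(x)\}\subset\inte\cC
\end{displaymath}
is contained in $U_0(f)$. The part that is missing can have $\mu_0$-measure of order $\eps/\eta$. We show that the increase of the density makes up for nearly all of it.

\begin{proposition}\label{prop_near}
There is an absolute constant $C_1$ such that, if $\eps\leq R^{-C_1n}$ and $f$ is a gauge with $f\geq\kappa:=R^{-4n}$ on $\Sigma$, then
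\begin{displaymath}
\nu(U(f))\geq\mu_0(U_0(f))-R^{C_1n}\min\bigl\{\sqrt\eps,\ \eps/\sqrt\eta\bigr\}.
\end{displaymath}
\end{proposition}

\proof
Put
\begin{displaymath}
\delta:=\sqrt{\max\{\eps,\eta\}},\qquad\gamma:=\frac{8NR\eps}{\kappa\delta}.
\end{displaymath}
The minimum in the statement equals $\eps/\delta$. We may assume that $\gamma\leq1$ and $2\delta\leq\kappa$. It is enough to work on one cube, say $\Sigma_N$. Define
\begin{displaymath}
\tilde f(t):=f\bigl(\max\{t_1,\delta\},\dots,\max\{t_N,\delta\}\bigr),
\end{displaymath}
so that $f\leq\tilde f\leq(1+2\delta/\kappa)f$. Consider the subsets $\tilde U:=\{s\geq\eta\tilde f\}$ and $\tilde U_0:=\{s_0\geq\eta\tilde f\}$ of $\Sigma_N$. Note that $\tilde U\subset U(f)$.

\medskip\noindent{\bf The main part.}
We claim that
\begin{equation}\label{eq_main_part}
\nu(\tilde U)\geq\mu_0(\tilde U_0)-R^{Cn}\gamma.
\end{equation}
Split $\Sigma_N$ according to the set $J:=\{j:t_j\leq\delta\}$, and then slice each piece by fixing the coordinates outside $J$. Let $k:=|J|$. If $k=0$, the point lies in $\tilde U$, because $\delta-N\eps\geq2\eta$. By lemma \ref{lem_densities}(1), $\sigma\geq\prod t_j^{-1}$ there, so nothing is lost.

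Let $k\geq1$. On a slice, $a:=\eta\tilde f$ is constant and lies in $[\kappa\eta,2\eta]$. The slice of $\tilde U_0$ is the cube $[a,\delta]^J$, of logarithmic volume $\log^k(\delta/a)$. Put
\begin{displaymath}
a':=(1+\gamma)a,\qquad\ell:=\log\frac\delta{a'},\qquad c:=\frac{\delta-a'}\ell.
\end{displaymath}
Then $\ell\leq\log(\delta/a)\leq2R$ and $\delta/(4R)\leq c\leq\delta$. Let $z$ be the point of the slice with $t_j=c$ for all $j\in J$. We have
\begin{displaymath}
s(z)\geq c-N\eps\geq c(1-\gamma/2)\geq c/(1+\gamma),
\end{displaymath}
and in particular $z\in\inte\cC$.

Apply theorem \ref{thm_diamond} with $W=\dR^J$. Here $\alpha=a'/c$ and $\alpha e^\ell=\delta/c$. So every $x\in E(z,W,\ell)$ satisfies $a'\leq t_j\leq\delta$ for $j\in J$, and $s(x)\geq\alpha s(z)\geq a$. Thus $E(z,W,\ell)$ lies in the slice of $\tilde U$. By lemma \ref{lem_densities}(1), the integral of $\sigma$ over that slice is at least
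\begin{displaymath}
\ell^k\prod_{l\notin J}t_l^{-1}\geq\Bigl(\log^k\frac\delta a-k\gamma(2R)^{k-1}\Bigr)\prod_{l\notin J}t_l^{-1}.
\end{displaymath}
Integrating over the remaining free coordinates, which lie in $(\delta,1]$, and summing over $J$, we get \eqref{eq_main_part}.

\medskip\noindent{\bf The remaining layer.}
Let $S:=\{x\in\Sigma_N:(1+\gamma)\eta f\leq s_0<\eta\tilde f\}$. By lemma \ref{lem_layer},
\begin{equation}\label{eq_layer}
\mu_0(S)\leq R^{Cn}\delta,\qquad\mu_0(U_0(f)\cap\Sigma_N)\leq\mu_0(\tilde U_0)+\mu_0(S)+R^{Cn}\gamma.
\end{equation}
We push $S$ towards $o$ by the map
\begin{displaymath}
\Theta(x):=o+q(x)(x-o),\qquad q(x):=\frac{1-s_0(x)}{1-s(x)}\in[1-2N\eps,1].
\end{displaymath}
The function $q$ is constant along the rays issuing from $o$. So $\Theta$ is injective, and it multiplies the Lebesgue measure of $\Sigma_N$ by $q^n$. It increases each coordinate by an amount between $0$ and $2N\eps$, and $s(\Theta x)=s_0(x)$. For $x\in S$ it follows that
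\begin{displaymath}
\eta f(\Theta x)\leq(1+\gamma)\eta f(x)\leq s(\Theta x)<\eta\tilde f(x)\leq\eta\tilde f(\Theta x).
\end{displaymath}
Hence $\Theta(S)\subset U(f)\setminus\tilde U$. Since $\sigma\geq\prod t_j^{-1}$, and since $t_j\geq\kappa\eta$ on $S$,
\begin{displaymath}
\nu(\Theta(S))\geq\Bigl(1-\frac{4N^2\eps}{\kappa\eta}\Bigr)\mu_0(S).
\end{displaymath}
As also $\nu(\Theta(S))\geq0$, we obtain
\begin{displaymath}
\mu_0(S)-\nu(\Theta(S))\leq R^{Cn}\delta\min\{1,\eps/\eta\}=R^{Cn}\eps/\delta.
\end{displaymath}
Together with \eqref{eq_main_part}, \eqref{eq_layer} and $\gamma\leq R^{Cn}\eps/\delta$, this proves the proposition.
\endproof

\subsection{The comparison with the simplex}

The following statement contains the first main theorem, and the second one for large radii.

\begin{theorem}
If $R\geq C_0N^3\log N$, then
\begin{displaymath}
\mu(H(o,R))\geq NR^n\qquad\text{and}\qquad\mu(B^F(o,R))\geq\Phi(\bar\theta).
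\end{displaymath}
The first inequality is strict unless $K$ is a simplex. The second is strict unless $K$ is a simplex with barycenter $o$.
\end{theorem}

\proof
Let $\eps:=D(o)$. If $\eps=0$, then $K$ is a simplex and we conclude by lemma \ref{lem_center}. Otherwise we distinguish two cases, using an absolute constant $A\geq\max\{C_1,4\}$ which is fixed in the second one.

\medskip\noindent{\bf The case $\eps\geq R^{-An}$.}
By proposition \ref{prop_expansion}, there is a point $x$ with $\rho(o,x)\leq CAn\log R$ and $D(x)\geq\eps_0$. Proposition \ref{prop_far}, applied with the radius $R-\rho(o,x)\geq R/2$, gives
\begin{displaymath}
\mu(H(o,R))\geq(N+1)(R-CAn\log R)^n>N(R+\log N)^n.
\end{displaymath}
The last inequality holds because $AN^3(\log R)/R$ is small. Since $\bar\theta\geq1/N$ on $\Sigma$, we have $\Phi(\bar\theta)\leq N(R+\log N)^n$. In view of \eqref{eq_funk_ball}, both inequalities are strict.

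\medskip\noindent{\bf The case $0<\eps<R^{-An}$.}
Put $g:=\min\{1,\eps e^{3R/4}\}$. By proposition \ref{prop_expansion} and \eqref{eq_lipschitz}, $H(o,R)$ contains a ball $H(x,1)$ on which $D\geq N^{-C}g$. This ball has $\mu$-measure at least $1$. By proposition \ref{prop_gap}, $\mu-\nu$ is a non-negative measure and
\begin{equation}\label{eq_gain}
(\mu-\nu)(B^F(o,R))\geq(\mu-\nu)(H(o,R))\geq R^{-Cn}g.
\end{equation}

Next put $L:=\min\{\sqrt\eps,\eps e^{R/2}\}\geq\eps$. We claim that
\begin{equation}\label{eq_loss}
\nu(H(o,R))\geq NR^n-R^{Cn}L,\qquad\nu(B^F(o,R))\geq\Phi(\bar\theta)-R^{Cn}L.
\end{equation}
For the Hilbert ball, take $f:=(1+N\eps)\max t_i$. By \eqref{eq_min_max}, $U(f)\subset H(o,R)$, while $\mu_0(U_0(f))\geq N(R-N\eps)^n$. So proposition \ref{prop_near} gives the first bound.

For the Funk ball, write $\theta=\sum\theta_it_i$. Since $\theta\in Q_o$, we have $\sum\theta_i=1$ and $\theta_i\geq-\eps$. By proposition \ref{prop_near}, it suffices to find a gauge $f\geq\theta$ with $f\geq\kappa$ on $\Sigma$ and $\mu_0(U_0(f))\geq\Phi(\bar\theta)$. If all $\theta_i\geq\kappa$, then $f:=\theta$ will do, by lemma \ref{lem_center}. Otherwise take
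\begin{displaymath}
f:=\theta+2\kappa\sum t_i=(1+2N\kappa)\theta'.
\end{displaymath}
The coefficients of $f$ are at least $\kappa$. Those of $\theta'$ have sum $1$, and one of them is at most $3\kappa\leq\frac1{2N}$. Lemmas \ref{lem_layer} and \ref{lem_center}, applied to $\theta'$, give
\begin{displaymath}
\mu_0(U_0(f))\geq\Phi(\bar\theta)+\frac{2^{-n}}{18N^2}-2N^3\kappa(2R)^n\geq\Phi(\bar\theta).
\end{displaymath}
This proves \eqref{eq_loss}.

The constant $C$ in \eqref{eq_gain} and \eqref{eq_loss} does not depend on $A$, and we fix $A>4C$. For $C_0$ large, we have $e^{-R/4}\leq R^{-An/2}$, and hence $L\leq R^{-An/2}g$. So $R^{Cn}L<R^{-Cn}g$. Adding \eqref{eq_gain} and \eqref{eq_loss} gives both strict inequalities.
\endproof

\section{Small and intermediate radii}\label{sec_small}

In this section $R>0$ is arbitrary, and $c_n,C_n$ denote positive constants depending only on $n$.

\subsection{Hilbert balls}
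Put $q:=\tanh(R/2)$ and $J(q):=\int_{[-o,o]}\chi(o+qy)\,dy$. As in \eqref{eq_integrated},
\begin{equation}\label{eq_J}
q^NJ(q)=\int_0^R\mu(H(o,s))\,ds\geq R^N.
\end{equation}
For the simplex equality holds, and we write $J_0$ for its function $J$.

\proof[Proof of the second main theorem for small radii]
Let $\eps:=D(o)\in(0,1]$. Letting $\ell\to0$ in \eqref{eq_integrated} gives $|[-o,o]|\,\sigma(o)\geq2^N=J_0(0)$. By proposition \ref{prop_gap}, $J(0)\geq J_0(0)+c_n\eps$.

In adapted coordinates,
\begin{displaymath}
J(q)=n!\int_{[-o,o]}\int_{Q_o}\bigl(1+q\,b(y)\bigr)^{-N}db\,dy.
\end{displaymath}
The set $Q_o$ lies between the standard simplex and a homothetic copy of ratio $1+N\eps$. The set $[-o,o]$ lies between $(1+2N\eps)^{-1}[-1,1]^N$ and $[-1,1]^N$. Hence $|J'-J_0'|\leq C_n\eps$ for $q\leq c_n$. Differentiating the identity in \eqref{eq_J}, we obtain
\begin{align*}
\mu(H(o,R))-NR^n&=q^n\frac{dq}{dR}\bigl(N(J-J_0)+q(J'-J_0')\bigr)\\
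&\geq q^n\frac{dq}{dR}(c_n-C_nq)\,\eps.
\end{align*}
This is positive when $R$ is below a bound depending only on $n$.
\endproof

The inequality $J(0)\geq J_0(0)$ is Makai's inequality, which Y.~Lian \& F.~Xue \cite{lian_xue} derived from the symmetric Mahler inequality. For the radii not covered by the second main theorem, we have the following bound.

\begin{corollary}
For every $r>0$, inequality \eqref{eq_hilbert} holds after multiplying its right-hand side by $\max\bigl\{\frac1{n+1},\frac{2r}{\sinh2r}\bigr\}$.
\end{corollary}

\proof
The integrand in \eqref{eq_J} is non-decreasing, so $\mu(H(o,R))\geq R^n$. The function $J$ is even and convex, so $J'\geq0$ on $[0,1)$. Since $d\log q/dR=1/\sinh R$, it follows that $\mu(H(o,R))\geq Nq^NJ/\sinh R\geq NR^N/\sinh R$.
\endproof

\subsection{Funk balls}
Let $\Delta$ be a simplex with barycenter $0$, and let $\mathcal P(K):=\min_p|K|\,|(K-p)^\circ|$. We use two results. By \cite{oai_general}, $\mathcal P(K)\geq\mathcal P(\Delta)$, with equality only for simplices. By J.~Kim \& S.~Reisner \cite{kim_reisner}, $\mathcal P(K)\geq\mathcal P(\Delta)+c_n\eps$ if the Banach--Mazur distance from $K$ to $\Delta$ is $1+\eps$ and $\eps$ is small enough.

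\begin{proposition}
There is an $R_n>0$ such that the conclusion of the first main theorem also holds for $0<R\leq R_n$.
\end{proposition}

\proof
With $q:=1-e^{-R}$, we have $\omega_n\vol B^F(o,R)=q^nI(K,o,q)$, where
\begin{align*}
I(K,o,q)&:=\int_{K-o}\bigl|(K-o-qx)^\circ\bigr|\,dx\\
&\phantom{:}=\int_{K-o}\int_{(K-o)^\circ}\bigl(1-q\langle x,y\rangle\bigr)^{-N}dy\,dx.
\end{align*}
Suppose that $I(K,o,q)\leq I(\Delta,0,q)$ along a sequence of triples with $q\to0$, in which no pair $(K,o)$ is a simplex with its barycenter. By Jensen's inequality, $I(K,o,q)\geq|K|\,|(K-p)^\circ|$ for a point $p\in o+q(K-o)$. So $\mathcal P(K)\to\mathcal P(\Delta)$. By compactness, the Banach--Mazur distance $1+\eps$ from $K$ to $\Delta$ tends to $1$. After affine maps, $K$ is within Hausdorff distance $C_n\eps$ of $\Delta$. Then $p$, and with it $o$, tends to the Santal\'o point $0$ of $\Delta$.

Let $X:=I(K,o,0)-I(\Delta,0,0)$. By \cite{kim_reisner}, $X\geq c_n\eps$. The function $I(\Delta,\cdot,0)$ has a non-degenerate minimum at $0$, so also $X\geq c_n|o|^2-C_n\eps$. These two bounds give $X\geq c_n(\eps+|o|^2)$.

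Near $(\Delta,0,0)$, the derivative $\partial_qI$ is Lipschitz in $K$ and smooth in $o$. For $K=\Delta$, its gradient in $o$ vanishes at $0$ by symmetry. Therefore
\begin{displaymath}
I(K,o,q)-I(\Delta,0,q)\geq(c_n-C_nq)(\eps+|o|^2)>0
\end{displaymath}
for small $q$, which is a contradiction.
\endproof

\end{document}
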